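\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{axiom}[definition]{Axiom}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\I}{\mathbb{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Rezk}{\mathrm{Rezk}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\WMoens}{\mathrm{WMoensFam}}
\newcommand{\tot}[1]{\widetilde{#1}}

\begin{document}

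\title[Moens' Theorem over an arbitrary base]{Moens' Theorem over an arbitrary base for synthetic fibered \texorpdfstring{$(\infty,1)$}{(infinity,1)}-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove all hypotheses on the base from Moens' Theorem. Over any (internal) $(\infty,1)$-category $B$, Artin gluing identifies final functors out of $B$ with the cocartesian fibrations that have fiberwise terminal objects and satisfy an extensivity condition. We also compute the categories of cocartesian functors between such fibrations. For a lex base this specializes to Weinberger's higher versions of the theorems of Moens and Streicher. For a general base the analogous statement about $(n,1)$-categories is false for every finite $n\geq 1$.

The proof takes place in simplicial homotopy type theory. If $B$ has no terminal object, it uses a subdivision axiom for the interval, which we verify for simplicial objects in every $(\infty,1)$-topos.
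\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The \emph{Artin gluing} $\gl(F)$ of a functor $F:B\to C$ is the fibration over $B$ with fibers $C/Fb$. If $B$ is lex, Moens' Theorem~\cite{Moens} identifies lex functors out of $B$ with lex fibrations that have stable disjoint internal sums. Streicher~\cite[Section~15]{Streicher} extended this to functors between lex categories that preserve only the terminal object. Weinberger~\cite[Theorems~5.13 and~5.16]{Wei} proved both results for the synthetic $(\infty,1)$-categories, or \emph{Rezk types}, of Riehl and Shulman~\cite{RS}.

In all of these theorems $C$ is recovered as the fiber over the terminal object of $B$. We show that the correspondence holds when $B$ has no limits at all. The category $C$ then has to be constructed, as the colimit of the fibers, and preservation of the terminal object is replaced by \emph{finality}.

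\subsection{Weak Moens families and final functors}
Let $P:B\to\UU$ be a cocartesian family. A \emph{transport square} is a square in the total type
\begin{equation}\label{eq:square}
\begin{tikzcd}
d \ar[r,"h"] \ar[d,"f"'] & e \ar[d,"k"] \\
d' \ar[r,"g"'] & e'
\end{tikzcd}
\end{equation}
with $g,h$ cocartesian and $f,k$ vertical. We call $P$ a \emph{weak Moens family} if its fibers have terminal elements, every such cospan $(g,k)$ extends to a transport square, and all transport squares are pullbacks. Our main result, Theorem~\ref{thm:main}, is an equivalence
\[ \gl:\ \sum_{C:\Rezk}\ \sum_{F:B\to C}\mathrm{isFinal}(F)\ \xrightarrow{\ \simeq\ }\ \WMoens(B) \]
for every Rezk type $B$. By Theorem~\ref{thm:dictionary} it restricts as follows.
\begin{center}
\begin{tabular}{l|l}
family over $B$ & final functor $F:B\to C$ \\ \hline
generalized Moens & $C$ has pullbacks \\
generalized Moens and Beck--Chevalley & $C$ has, $F$ preserves pullbacks \\
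Moens (if $B$ has pullbacks) & $C$ has, $F$ preserves pullbacks
\end{tabular}
\end{center}
For lex $B$, the first and last lines are the two theorems of~\cite{Wei}. Those theorems compare types of objects. Theorem~\ref{thm:functors} adds an equivalence between the Rezk types of morphisms.

\subsection{The colimit of the fibers}
Here is a $1$-categorical example. Let $B$ be the category of finite sets and injections, and let $P\,S=\mathbf{Set}/S$. This is the gluing of the inclusion $B\to\mathbf{Set}$, which is not final. The category $C$ belonging to $P$ consists of sets with an equivalence relation having finitely many classes, and of maps that preserve and reflect the relation. The functor $F(S)=(S,=)$ is a right adjoint, hence final, and $C/F(S)\simeq\mathbf{Set}/S$. Since $C$ has no terminal object, it is not a fiber of $P$.

In general we define $C$ by a higher inductive type that collapses the cocartesian arrows. This tells us how to map out of $C$. The difficulty is to determine the arrows \emph{in} $C$, and in particular to show that $C$ is a Rezk type. We do this in Theorem~\ref{thm:descent}, by descending the family of slices $P\,b/y$ to $C$.

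That proof uses one axiom: a surjection onto the interval splits over the pieces of some finite subdivision. We prove in Proposition~\ref{prop:model} that the axiom holds for simplicial objects in any $(\infty,1)$-topos. The results are therefore unconditional for internal $(\infty,1)$-categories, the intended semantics of~\cite{Wei}. The axiom is not used if $B$ has a terminal element. We do not know whether the type-theoretic statement for general $B$ can be proved without it.

\subsection{Structure, contributions, and related work}
Section~\ref{sec:prelim} fixes the type theory and proves some recognition lemmas. Section~\ref{sec:etale} constructs the colimit. Section~\ref{sec:moens} contains the classification and its refinements. It ends with fibrations of $(n,1)$-categories that satisfy our hypotheses but are not gluings of functors into $(n,1)$-categories.

The closest earlier results are those of Streicher and Weinberger cited above, and Frey's formulation of Moens' Theorem as a biequivalence~\cite[Theorem~2.2.12]{Frey}. All assume a lex base. From them we take the observation that transport in a Moens family induces equivalences of slices (\cite[Corollary~15.4]{Streicher}, \cite[Corollary~5.8]{Wei}). The arguments about pullbacks in Section~\ref{ssec:dictionary} are also adapted from these sources. To our knowledge, the classification over a general base and the synthetic descent theorem behind it are new.

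\subsection{Further related work}
Theorem~\ref{thm:descent} is analogous to Lurie's theorem on colimits of $\infty$-toposes along \'etale morphisms~\cite[Theorem~6.3.5.13]{HTT}. For ordinary diagrams of $\infty$-categories it can be approached through descent for spaces, and that case may be known to experts. The factorization in the proof of Theorem~\ref{thm:main} is the comprehensive factorization of Street and Walters~\cite{SW}. Final functors replace terminal-object-preserving ones in a different context in~\cite{FCS}.

Separated types, and the method of studying them by mapping into a separated universe, come from~\cite{CORS}. The subdivision axiom is modeled on the local choice principles of~\cite{CCH,Williams}. Its verification uses the standard decomposition of a prism, which plays a similar role in~\cite{GWB24}. Universal cocartesian fibrations have been constructed synthetically by Gratzer, Weinberger, and Buchholtz~\cite{GWB26} in a modal type theory, and by Sattler and W\"arn~\cite{SaWa} from descent for left fibrations. We use neither modal syntax nor a directed univalent universe.

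\section{Synthetic category theory and separated types}\label{sec:prelim}

\subsection{Rezk types and fibrations}\label{ssec:basics}
We work in homotopy type theory with univalent universes and a totally ordered set $\I$ with distinct endpoints $0$ and $1$, as in~\cite{dJKL}. Shapes are subtypes of powers of $\I$, and extension types are fibers of restriction maps, cf.~\cite[Section~2.4]{BW}. The universe $\UU$ is closed under propositional truncation, pushouts, and nullification~\cite{RSS}. We use only the universal properties of these constructions. Rezk types and families are $\UU$-small unless stated otherwise, and $\Rezk$ is the type of small Rezk types.

An arrow of $X$ is a map $\I\to X$. Let $[l,r]$ be the type of $t:\I$ with $l\le t\le r$. For $f:[l,r]\to X$ and $s\le t$ in $[l,r]$, put
\[ f_{s,t}\defeq\lambda v.f(s\vee(v\wedge t)):\hom_X(fs,ft). \]
Then $f_{t,t}=\id_{ft}$. The slice $X/x\defeq\sum_{x':X}\hom_X(x',x)$ has a projection $\partial_0$ to $X$. An element $z$ is \emph{terminal} if all $\hom_X(x,z)$ are contractible.

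A map $p:X\to Y$ of arbitrary types is a \emph{right fibration} if all the maps $X/x\to Y/px$ are equivalences. A family $Q$ over $Y$ is \emph{contravariant} if evaluation $\prod_{t:\I}Q(\gamma t)\to Q(\gamma 1)$ is an equivalence for every arrow $\gamma$. A type $X$ is \emph{discrete} if $\const:X\to X^\I$ is an equivalence. We use the following standard facts from~\cite[Sections~5--10]{RS}, \cite[Sections~3--5]{BW}, and~\cite{BM}.

\begin{enumerate}
\item[(F1)] Rezk types are closed under dependent products and pullbacks. A Segal type $X$ is Rezk if and only if $\const:X\to X^\I$ is an embedding whose image consists of the isomorphisms. The terminal elements of a Rezk type form a proposition.
\item[(F2)] A map is a right fibration if and only if its family of fibers is contravariant. Contravariant families have discrete values. If $q$ and $qp$ are right fibrations, so is $p$.
\item[(F3)] Let $X$ be Segal. Then $\partial_0:X/x\to X$ is a right fibration, and the terminal elements of $X/x$ are the isomorphisms. If $z:X$ is terminal and $Q$ is contravariant, evaluation $\prod_xQ\,x\to Q\,z$ is an equivalence.
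\item[(F4)] Let $P$ be a cocartesian family over a Rezk type $B$, with projection $\pi:\tot P\to B$. Then $\tot P$ and all fibers are Rezk. The cocartesian lift $P_!(u,x):x\to u_!x$ is unique, and transport preserves identities and composition. An arrow is \emph{vertical} if $\pi$ inverts it. Every arrow has a contractible type of factorizations into a cocartesian arrow followed by a vertical one. Vertical cocartesian arrows are invertible.
\item[(F5)] A square $\sigma$ in a Rezk type is a pullback, that is, a terminal cone, if and only if $\hom(w,\sigma)$ is a pullback of types for every $w$. Right adjoints preserve pullbacks and terminal elements.
\end{enumerate}

A right fibration is right orthogonal to $\{1\}\to\I$. It is therefore right orthogonal to the inclusion of the last vertex into each of
\begin{equation}\label{eq:shapes}
\Lambda^2_1,\qquad \Lambda^2_2,\qquad \I\times\I,\qquad \Delta^2 .
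\end{equation}
Indeed, the first two inclusions are composites of pushouts of $\{1\}\to\I$. The third is the composite $\{(1,1)\}\to\I\times\{1\}\to\I\times\I$. The fourth is a retract of the third, via $(s,t)\mapsto(s,s\wedge t)$.

In particular, a cospan or square in a Rezk type $X$ lifts uniquely to $X/x$ once its last vertex has been lifted. Moreover $\partial_0:X/x\to X$ preserves and reflects pullbacks. This follows from (F5), since $\hom_{X/x}((w,f),\sigma)$ is the fiber of $\hom_X(w,\partial_0\sigma)$ over $f:\hom_X(w,x)$.

\subsection{Separated types}

\begin{definition}[Separated type, cf.~\cite{CORS}]
A type, possibly large, is \emph{separated} if its identity types are discrete. An arrow $f$ is \emph{constant} if there is an $x$ with $f=\const\,x$.
\end{definition}

\begin{lemma}[Basic properties]\label{lem:sep}\leavevmode
\begin{enumerate}
\item A type $X$ is separated if and only if $\const:X\to X^\I$ is an embedding. In that case being constant is a proposition, and $X$ is discrete if and only if all its arrows are constant. Rezk types and discrete types are separated.
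\item The separated types are the null types for the suspension $\Sigma\I$. They are closed under dependent sums, dependent products, and subtypes.
\item Let $Q$ be a family of discrete types over a separated type $X$. An arrow of $\sum_xQ\,x$ is constant if and only if its projection to $X$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
By function extensionality, the action of $\const$ on paths is the map $\const:(x=y)\to(x=y)^\I$. With (F1) this gives (1). For (2), note that $X^{\Sigma\I}\simeq\sum_{x,y}(x=y)^\I$ and $X\simeq\sum_{x,y}(x=y)$. Null types are closed under dependent sums and products~\cite{RSS}, and propositions are discrete. For (3), an arrow over $\const\,x$ is an arrow in the discrete type $Q\,x$.
\end{proof}

We will twice use the following remark. If a square in a Rezk type has constant diagonal, then the edges leaving its first vertex have left inverses, and the edges entering its last vertex have right inverses.

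\begin{proposition}[Separatedness of the type of Rezk types]\label{prop:rezk-sep}
The type $\Rezk$ is separated.
\end{proposition}

\begin{proof}
By univalence we must show that $A\simeq A'$ is discrete for Rezk types $A,A'$. It is a subtype of $A\to A'$, hence separated. So it suffices to show that each $\alpha:\I\to(A\simeq A')$ is constant.

Fix $x:A$ and let $\alpha_x\defeq\lambda t.\alpha_t(x)$. The square $(s,t)\mapsto\alpha_s^{-1}(\alpha_tx)$ has constant diagonal. Hence $\alpha_0^{-1}(\alpha_x)$ has a left inverse and $\alpha_1^{-1}(\alpha_x)$ has a right inverse. Applying $\alpha_0$ and $\alpha_1$, respectively, shows that $\alpha_x$ is invertible, and so constant. Thus $\alpha_tx=\alpha_0x$ for all $t$ and $x$.
\end{proof}

\begin{lemma}[Slices detect isomorphisms]\label{lem:detect}
Let $g$ be an arrow in a Rezk type $X$. Suppose there are a type $A$ and a family of equivalences $e_t:A\simeq X/g(t)$ for $t:\I$. Then $g$ is constant.
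\end{lemma}

\begin{proof}
Put $d_t\defeq\partial_0e_t:A\to X$ and $z\defeq e_0^{-1}(\id_{g0})$. Since $z$ is terminal, so is $e_tz$. Hence $e_tz=\id_{gt}$ and $d_tz=g\,t$ for all $t$.

Define an arrow of $A$ by $k(t)\defeq e_t^{-1}(g_{0,t})$. Then $k(0)=z$ and $d_t(k\,t)=g\,0$. So the square $(s,t)\mapsto d_s(k\,t)$ has constant diagonal, and its edge $t=0$ is $g$. Therefore $g$ has a left inverse. The arrow $e_1\circ k$ of $X/g(1)$ runs from $\id_{g1}$ to $g$, so $g$ also has a right inverse. By (F1), $g$ is constant.
\end{proof}

\subsection{Recognizing right fibrations and Rezk types}
Let $Q:\I\to\UU$ and $l\le r$. We say that $Q$ is \emph{contravariant on $[l,r]$} if evaluation $\prod_{t:[l,r]}Q\,t\to Q\,r$ is an equivalence.

\begin{lemma}[Contravariance on intervals]\label{lem:intervals}\leavevmode
\begin{enumerate}
\item Suppose that $Q$ has discrete values and that there are maps $\rho_{s,t}:Q\,t\to Q\,s$ for $s\le t$ in $[l,r]$, with $\rho_{t,t}=\id$. Then $Q$ is contravariant on $[l,r]$.
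\item If $Q$ is contravariant on $[l,m]$ and on $[m,r]$, it is contravariant on $[l,r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $q\mapsto\lambda s.\rho_{s,r}(q)$ is a right inverse of evaluation. Let $\sigma$ be a section and $s:[l,r]$, and put $m(v)\defeq s\vee(v\wedge r)$. The arrow $v\mapsto\rho_{s,m(v)}(\sigma(m\,v))$ lies in the discrete type $Q\,s$, so its endpoints $\sigma(s)$ and $\rho_{s,r}(\sigma\,r)$ are equal. Hence the map is also a left inverse.

(2) The disjunction of two propositions is their pushout under their conjunction. Since $\I$ is totally ordered, $[l,r]$ is thus the pushout of $[l,m]\leftarrow\{m\}\to[m,r]$. Consequently
\[ \prod_{[l,r]}Q\ \simeq\ \Big(\prod_{[l,m]}Q\Big)\times_{Q\,m}\Big(\prod_{[m,r]}Q\Big)\ \simeq\ \prod_{[m,r]}Q\ \simeq\ Q\,r. \qedhere \]
\end{proof}

\begin{lemma}[Being Rezk is local]\label{lem:local-rezk}
Let $C$ be separated. Suppose that for every $c:C$ there merely exist a Rezk type $X$, a right fibration $p:X\to C$, and $x:X$ with $px=c$. Then $C$ is Rezk.
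\end{lemma}

\begin{proof}
We check that $C^{\Delta^2}\to C^{\Lambda^2_1}$ is an equivalence over each value $c$ of the last vertex. This is a proposition, so we may choose $X,p,x$. By orthogonality for the shapes~\eqref{eq:shapes}, the map over $c$ is equivalent to the map $X^{\Delta^2}\to X^{\Lambda^2_1}$ over $x$. Hence $C$ is Segal.

Each slice $C/c$ is merely equivalent to some $X/x$, so it is Rezk. An isomorphism with target $c$ is terminal in $C/c$, hence equal to $\id_c$, hence constant. Now apply (F1) and Lemma~\ref{lem:sep}(1).
\end{proof}

\subsection{Subdivisions of the interval}

\begin{axiom}[Subdivision]\label{ax:sub}
Let $A:\I\to\UU$ satisfy $\prod_{t:\I}\lVert A\,t\rVert$. Then there merely exist $n:\mathbb N$, points $0=t_0\le t_1\le\dots\le t_{n+1}=1$, and a section of $A$ over each $[t_i,t_{i+1}]$.
\end{axiom}

The sections need not agree at the points $t_i$. We assume the axiom only where we say so.

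For a Grothendieck $(\infty,1)$-topos $\mathcal E$, the type theory is interpreted in $s\mathcal E=\mathrm{Fun}(\Delta^{\mathrm{op}},\mathcal E)$, with $\I$ interpreted as $\Delta^1$. Rezk types become $(\infty,1)$-categories internal to $\mathcal E$; see~\cite{Shulman,RS,RSS} and~\cite[Section~2.1]{Wei}.

\begin{proposition}[Validity of subdivision]\label{prop:model}
Axiom~\ref{ax:sub} holds in $s\mathcal E$, in every context.
\end{proposition}

\begin{proof}
In a context $\Gamma$, the hypothesis is an effective epimorphism $A\to\Gamma\times\Delta^1$. Let $W\to\Gamma$ interpret the type of subdivisions equipped with sections. We must show that $W\to\Gamma$ is an effective epimorphism. Effective epimorphisms in $s\mathcal E$ are exactly the levelwise ones, so fix a level $n$. Recall that for $U\in\mathcal E$, maps $U\times\Delta^n\to X$ correspond to maps $U\to X_n$.

The simplex $\Delta^n$ is the object of tuples $t_1\le\dots\le t_n$ in $\Delta^1$. With $t_0=0$ and $t_{n+1}=1$, it carries a tautological subdivision. For $0\le i\le n$, the subobject
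\[ S_i=\{(t,s)\mid t_i\le s\le t_{i+1}\}\subseteq\Delta^n\times\Delta^1 \]
is an object of increasing $(n+1)$-tuples, so $S_i\cong\Delta^{n+1}$.

The canonical map $\Gamma_n\times\Delta^n\to\Gamma$ induces $\Gamma_n\times S_i\to\Gamma\times\Delta^1$, that is, a map $\Gamma_n\to(\Gamma\times\Delta^1)_{n+1}$. Pulling back $A_{n+1}$ along it gives an effective epimorphism $U_i\to\Gamma_n$. The fiber product $U$ of $U_0,\dots,U_n$ over $\Gamma_n$ still covers $\Gamma_n$. By construction each $U\times S_i\to\Gamma\times\Delta^1$ lifts to $A$. These lifts and the tautological subdivision define a map $U\times\Delta^n\to W$ over $\Gamma$. So $U\to\Gamma_n$ factors through $W_n$, and $W_n\to\Gamma_n$ is an effective epimorphism.
\end{proof}

\section{\'Etale families}\label{sec:etale}

\subsection{\'Etale families and Artin gluing}\label{ssec:gluing}

\begin{definition}[\'Etale family]
A cocartesian family $P$ over a Rezk type $B$ is \emph{\'etale} if every transport functor $u_!:P\,a\to P\,b$ is a right fibration.
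\end{definition}

Let $F:B\to C$ be a functor between Rezk types. Its gluing $\gl(F)\defeq\lambda b.C/Fb$ has total type $C\downarrow F$, with projections $\pi$ to $B$ and $\partial_0$ to $C$. We recall two facts from~\cite[Section~3.3]{Wei}. First, $\gl(F)$ is cocartesian, with transport $u_!f=Fu\circ f$, and $\partial_0$ sends the cocartesian lifts to identities. Second, if $C$ has pullbacks, then $\gl(F)$ is also cartesian, and the cartesian arrows are given by pullback squares in $C$.

Each $\partial_0:C/Fb\to C$ reflects isomorphisms. So the factorization in (F4) shows that an arrow of $C\downarrow F$ is cocartesian if and only if $\partial_0$ inverts it. Since $\partial_0u_!=\partial_0$, facts (F2) and (F3) show that $\gl(F)$ is \'etale.

\begin{lemma}[Pullbacks in a gluing]\label{lem:pb-gl}
Let $\sigma$ be a square in $C\downarrow F$ such that $\pi\sigma$ and $F\pi\sigma$ are pullbacks. Then $\sigma$ is a pullback if and only if $\partial_0\sigma$ is.
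\end{lemma}

\begin{proof}
For $w=(b,c,f)$ there is an equivalence of squares of types
\[ \hom(w,\sigma)\simeq\hom(b,\pi\sigma)\times_{\hom(c,F\pi\sigma)}\hom(c,\partial_0\sigma). \]
The gap maps of $\hom(b,\pi\sigma)$ and $\hom(c,F\pi\sigma)$ are equivalences. So the fiber of the gap map of $\hom(w,\sigma)$ over a cone $\kappa$ is equivalent to the fiber of the gap map of $\hom(c,\partial_0\sigma)$ over $\partial_0\kappa$. This proves the ``if'' direction.

For the converse it suffices to show that every cone over the cospan of $\partial_0\sigma$ has the form $\partial_0\kappa$. Such a cone, with vertex $c$, induces a cone over the cospan of $F\pi\sigma$. The latter factors through an arrow $f:c\to Fb_0$, where $b_0$ is the first vertex of $\pi\sigma$. Together with the cone $\pi\sigma$, this gives the required $\kappa$, with vertex $(b_0,c,f)$.
\end{proof}

\subsection{The quotient of a cocartesian family}
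Fix a cocartesian family $P$ over a Rezk type $B$.

\begin{definition}[Invariant maps and quotients]
A map $\varphi:\tot P\to X$ into a separated type is \emph{invariant} if it sends cocartesian arrows to constant arrows. These maps form a subtype $\Inv(X)$ of $\tot P\to X$. A \emph{quotient} of $P$ is a small separated type $C$ with $\omega:\Inv(C)$ such that
\[ -\circ\omega:(C\to X)\to\Inv(X) \]
is an equivalence for every separated $X$, of any size. We write $\omega_b:P\,b\to C$ for the restrictions of $\omega$.
\end{definition}

Quotients are unique by their universal property. The next lemma shows that invariance can be checked without any coherence conditions.

\begin{lemma}[Criterion for invariance]\label{lem:inv}
A map $\varphi:\tot P\to X$ into a separated type is invariant if and only if there is a family of paths $\varphi(a,x)=\varphi(b,u_!x)$, indexed by $u:\hom_B(a,b)$ and $x:P\,a$.
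\end{lemma}

\begin{proof}
If $\varphi$ is invariant, apply it to $P_!(u,x)$. Conversely, suppose the paths are given and let $f=P_!(u,x)$. Consider the arrow $g(t)\defeq(u\,t,(u_{0,t})_!x)$ and the square $(r,t)\mapsto P_!(u_{0,t},x)(r)$ in $\tot P$. The edge $r=0$ is constant, the edge $t=0$ is an isomorphism $j$, and the other two edges are $f$ and $g$. So $f=g\circ j$. Since $\tot P$ is Rezk, it follows that $f=g$ in $\tot P^{\,\I}$. By hypothesis $\varphi(g\,t)=\varphi(a,x)$ for all $t$, so $\varphi\circ f$ is constant.
\end{proof}

\begin{proposition}[Existence of quotients]\label{prop:quot}
The family $P$ has a quotient. If $z:B$ is terminal, the quotient is $P\,z$, with $\omega_b=(!_b)_!$ for the unique arrow $!_b:b\to z$.
\end{proposition}

\begin{proof}
Let $K\subseteq\tot P^{\,\I}$ be the type of cocartesian arrows, and form the pushout of $K\leftarrow K\times\I\to\tot P$. A map from this pushout to a separated type $X$ is the same as an element of $\Inv(X)$. By Lemma~\ref{lem:sep}(2), the nullification of the pushout at $\Sigma\I$ is a quotient.

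Now let $z$ be terminal, and let $\iota:P\,z\to\tot P$ be the inclusion. By (F4) and Lemma~\ref{lem:inv}, the map $\omega(b,x)\defeq(!_b)_!x$ is invariant, $\omega\iota=\id$, and $\varphi\iota\omega=\varphi$ for every invariant $\varphi$. So $-\circ\iota$ is inverse to $-\circ\omega$.
\end{proof}

\begin{lemma}[Induction for quotients]\label{lem:ind}
Let $(C,\omega)$ be the quotient of $P$, and let $X$ be a family of separated types over $C$, of any size.
\begin{enumerate}
\item Restriction identifies $\prod_{c:C}X\,c$ with the type of those $s:\prod_{e:\tot P}X(\omega e)$ for which $\lambda e.(\omega e,s\,e):\tot P\to\sum_cX\,c$ is invariant.
\item If $X$ has discrete values, restriction $\prod_cX\,c\to\prod_eX(\omega e)$ is an equivalence.
\item The map $\omega$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The type $\tot X\defeq\sum_cX\,c$ is separated. The equivalence $(C\to\tot X)\simeq\Inv(\tot X)$ lies over the equivalence $(C\to C)\simeq\Inv(C)$. Taking fibers over $\id_C$ and $\omega$ gives (1). In (2) the invariance condition always holds, by Lemma~\ref{lem:sep}(3). For (3), apply (2) to $X\,c\defeq\lVert\fib_\omega(c)\rVert$.
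\end{proof}

\subsection{Descent}
The remaining synthetic theorems use the following hypothesis on the base $B$:
\begin{equation}\label{eq:H}
\text{$B$ has a terminal element, or Axiom~\ref{ax:sub} holds.}\tag{H}
\end{equation}
By Proposition~\ref{prop:model}, every $B$ satisfies~\eqref{eq:H} in the models $s\mathcal E$.

\begin{theorem}[Descent for \'etale families]\label{thm:descent}
Let $P$ be an \'etale family over a Rezk type $B$ satisfying~\eqref{eq:H}, and let $(C,\omega)$ be its quotient. Then $C$ is a Rezk type, and every $\omega_b:P\,b\to C$ is a right fibration.
\end{theorem}

Since Rezk types are separated, $C$ is then the localization of $\tot P$ at the cocartesian arrows, that is, the colimit of $P$.

\begin{proof}
If $B$ has a terminal element, the claim follows from Proposition~\ref{prop:quot}. So assume Axiom~\ref{ax:sub}. We write
\[ H_b(c)\defeq\fib_{\omega_b}(c)\equiv\sum_{y:P\,b}(\omega_by=c). \]

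\emph{Step 1: The slices descend to $C$.} For $c:C$ let
\[ X\,c\defeq\sum_{A:\Rezk}\ \sum_{p:A\to C}\fib_p(c). \]
This type is separated, by Proposition~\ref{prop:rezk-sep} and Lemma~\ref{lem:sep}. Define
\[ s(b,y)\defeq\big(P\,b/y,\ \omega_b\partial_0,\ (\id_y,\refl)\big):X(\omega_by). \]
Contracting a singleton gives $\sum_cX\,c\simeq\sum_{A:\Rezk}(A\to C)\times A$. Under this equivalence, $(\omega_by,s(b,y))$ becomes the triple $(P\,b/y,\omega_b\partial_0,\id_y)$.

Let $u:\hom_B(a,b)$ and $x:P\,a$. Since $P$ is \'etale, $u_!$ induces an equivalence $P\,a/x\simeq P\,b/u_!x$. It sends $\id_x$ to $\id_{u_!x}$. It commutes with the maps to $C$, because $\omega_bu_!=\omega_a$. By univalence, the triples of $(a,x)$ and $(b,u_!x)$ are equal. Lemmas~\ref{lem:inv} and~\ref{lem:ind}(1) now give a section
\[ \lambda c.(A_c,p_c,i_c):\prod_{c:C}X\,c \]
whose restriction along $\omega$ equals $s$.

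Put $T(c',c)\defeq\fib_{p_c}(c')$, so that $i_c:T(c,c)$. The identification with $s(b,y)$ yields equivalences $A_{\omega_by}\simeq P\,b/y$ and, for all $c'$,
\[ \theta_{b,y}:T(c',\omega_by)\simeq\sum_{h:P\,b/y}\big(\omega_b(\partial_0h)=c'\big),\qquad\text{with}\quad\theta_{b,y}(i_{\omega_by})=(\id_y,\refl). \]

\emph{Step 2: $T$ acts on $H_b$.} We define maps
\[ H_b(c)\times T(c',c)\to H_b(c'),\qquad(\eta,\tau)\mapsto\eta\cdot\tau. \]
By path induction we may take $c\equiv\omega_by$ and $\eta\equiv(y,\refl)$. Write $\theta_{b,y}(\tau)=(h,q)$ and put $\eta\cdot\tau\defeq(\partial_0h,q)$. The same path induction shows that $\eta\cdot i_c=\eta$.

\emph{Step 3: Each $H_b(c)$ is discrete.} This type is the sum of a family of discrete types over $P\,b$. By Lemma~\ref{lem:sep}, it suffices to show that the projection $g:\I\to P\,b$ of any arrow of $H_b(c)$ is constant. We have $\omega_b(g\,t)=c$ for all $t$, and hence a family of equivalences
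\[ P\,b/g(t)\simeq A_{\omega_b(g\,t)}\simeq A_c. \]
So $g$ is constant by Lemma~\ref{lem:detect}.

\emph{Step 4: Each $H_b$ is contravariant.} Let $\gamma:\I\to C$. We must show that $H_b\circ\gamma$ is contravariant on $[0,1]$, which is a proposition. As $\omega$ is surjective, Axiom~\ref{ax:sub} lets us choose a subdivision such that $\gamma$ lifts to $\tot P$ on each piece. By Lemma~\ref{lem:intervals}(2) and induction, it suffices to treat one piece $[l,r]$.

Let $t\mapsto(u\,t,x\,t)$ be the lift on $[l,r]$. We push it into a single fiber: put $a\defeq u\,r$ and
\[ g:[l,r]\to P\,a,\qquad g(t)\defeq(u_{t,r})_!(x\,t). \]
Since $\omega$ is invariant, $\omega_a\circ g$ equals the restriction of $\gamma$. For $s\le t$ in $[l,r]$ define
\[ \rho_{s,t}:H_b(\omega_a(g\,t))\to H_b(\omega_a(g\,s)),\qquad\rho_{s,t}(\eta)\defeq\eta\cdot\theta_{a,g\,t}^{-1}(g_{s,t},\refl). \]
Because $g_{t,t}=\id_{g\,t}$, we get $\rho_{t,t}(\eta)=\eta\cdot i_{\omega_a(g\,t)}=\eta$. By Step~3 and Lemma~\ref{lem:intervals}(1), $H_b\circ\gamma$ is contravariant on $[l,r]$.

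\emph{Step 5: Conclusion.} By Step~4 and (F2), every $\omega_b$ is a right fibration. These maps have Rezk domains and are jointly surjective. So $C$ is Rezk by Lemma~\ref{lem:local-rezk}.
\end{proof}

\section{Moens families over an arbitrary base}\label{sec:moens}

\subsection{Weak Moens families}

\begin{definition}[Weak Moens family]
A cocartesian family $P$ over a Rezk type $B$ is a \emph{weak Moens family} if every fiber has a terminal element and the following hold.
\begin{enumerate}
\item[(E1)] Every cospan consisting of a cocartesian arrow $g$ and a vertical arrow $k$ merely extends to a transport square~\eqref{eq:square}.
\item[(E2)] Every transport square is a pullback in $\tot P$.
\end{enumerate}
These conditions are propositions, so they define a subtype $\WMoens(B)$ of $B\to\UU$. We write $\zeta_b$ for the terminal element of $P\,b$.
\end{definition}

\begin{proposition}[Extensivity and slices, cf.~{\cite[Corollary~5.8]{Wei}}]\label{prop:wm-etale}
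Every weak Moens family is \'etale. The gluing of any functor between Rezk types is a weak Moens family.
\end{proposition}

\begin{proof}
Let $P$ be cocartesian and $g=P_!(u,x)$ for $u:\hom_B(a,b)$. A transport square with bottom edge $g$ consists of a vertical arrow $f$ into $x$ and a factorization of $gf$ as in (F4). So the left edge identifies the type of these squares with $P\,a/x$. The square belonging to $f$ is $(r,t)\mapsto P_!(u,f\,t)(r)$, and its right edge is $u_!f$. Hence the fiber of
\[ u_!:P\,a/x\to P\,b/u_!x \]
over $k$ is the type of transport squares on the cospan $(g,k)$.

Under (E2) this is a subtype of the type of terminal cones, so it is a proposition. Under (E1) it is inhabited. This proves the first claim.

Since $\gl(F)$ is \'etale, the same description of the fibers shows that it satisfies (E1). The identity is terminal in $C/Fb$. If $\sigma$ is a transport square in $C\downarrow F$, then each of $\pi\sigma$, $F\pi\sigma$, and $\partial_0\sigma$ has two opposite invertible edges and is therefore a pullback. Lemma~\ref{lem:pb-gl} gives (E2).
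\end{proof}

\subsection{Moens' Theorem}

\begin{definition}[Final functor]
A functor $F:B\to C$ between Rezk types is \emph{final} if restriction $\prod_{c:C}Q\,c\to\prod_{b:B}Q(Fb)$ is an equivalence for every contravariant $Q:C\to\UU$. We put
\[ B\downarrow^{\mathrm{fin}}\Rezk\defeq\sum_{C:\Rezk}\ \sum_{F:B\to C}\mathrm{isFinal}(F). \]
\end{definition}

\begin{theorem}[Moens' Theorem over an arbitrary base]\label{thm:main}
Let $B$ be a Rezk type satisfying~\eqref{eq:H}. Then Artin gluing is an equivalence
\[ \gl:B\downarrow^{\mathrm{fin}}\Rezk\ \xrightarrow{\ \simeq\ }\ \WMoens(B). \]
The inverse sends a family $P$ with quotient $(C,\omega)$ to the functor
\[ F_P\defeq\lambda b.\omega_b(\zeta_b):B\to C. \]
For a final functor $F:B\to D$, the map $\partial_0:D\downarrow F\to D$ is a quotient of $\gl(F)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:wm-etale}, $\gl$ takes values in $\WMoens(B)$. Let $P$ be a weak Moens family. It is \'etale, so Theorem~\ref{thm:descent} shows that $C$ is Rezk and that the maps $\omega_b$ are right fibrations.

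\emph{The functor $F_P$ is final.} Let $Q$ be contravariant over $C$. Restriction along $F_P$ is the composite
\[ \prod_{c:C}Q\,c\longrightarrow\prod_{b:B}\prod_{y:P\,b}Q(\omega_by)\longrightarrow\prod_{b:B}Q(\omega_b\zeta_b). \]
The first map is an equivalence by Lemma~\ref{lem:ind}(2), and the second by (F3).

\emph{The round trip on families.} Since $\zeta_b$ is terminal and $\omega_b$ is a right fibration, we have equivalences
\[ P\,b\ \xleftarrow{\ \partial_0\ }\ P\,b/\zeta_b\ \xrightarrow{\ \omega_b\ }\ C/F_Pb \]
for all $b:B$. By univalence, $P=\gl(F_P)$.

\emph{The round trip on functors.} Let $F:B\to D$ be a functor into a Rezk type, and let $P\defeq\gl(F)$. The map $\partial_0:D\downarrow F\to D$ is invariant, so $\partial_0=G\omega$ for some $G:C\to D$. Evaluating at $\zeta_b=\id_{Fb}$ gives $F=GF_P$.

We claim that $G$ is a right fibration. As $\omega$ is surjective, it suffices to consider slices over points $\omega_by$. In
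\[ P\,b/y\longrightarrow C/\omega_by\longrightarrow D/G\omega_by \]
the first map and the composite are equivalences, because $\omega_b$ and $G\omega_b=\partial_0$ are right fibrations. So the second map is an equivalence, as claimed.

Now assume that $F$ is final. The family $Q\defeq\fib_G$ is contravariant. Consider the restrictions
\[ \prod_{d:D}Q\,d\longrightarrow\prod_{c:C}Q(Gc)\longrightarrow\prod_{b:B}Q(GF_Pb). \]
The second map and the composite are equivalences, by finality of $F_P$ and of $F$. Hence so is the first. We obtain $\sigma:\prod_dQ\,d$ with $\sigma(Gc)=(c,\refl)$ for all $c$. By path induction on $q$, every $(c,q):Q\,d$ equals $\sigma(d)$. So $G$ has contractible fibers and is an equivalence. By univalence $(C,F_P)=(D,F)$, and $\partial_0=G\omega$ is a quotient.
\end{proof}

\begin{corollary}[Characterization of Artin gluings]
Let $B$ satisfy~\eqref{eq:H}, and let $P$ be a cocartesian family over $B$ whose fibers have terminal elements. The following are equivalent:
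\begin{enumerate}
\item $P$ is a weak Moens family.
\item $P$ is \'etale.
\item $P$ is the gluing of a functor from $B$ to a Rezk type.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:wm-etale} gives $(3)\Rightarrow(1)\Rightarrow(2)$. The proof of $P=\gl(F_P)$ above uses only (2) and the terminal elements.
\end{proof}

\subsection{Cocartesian functors}
We write $\mathrm{CocartFun}_B(P,P')$ for the subtype of $\prod_b(P\,b\to P'\,b)$ of maps that preserve cocartesian arrows.

\begin{theorem}[Functors between gluings]\label{thm:functors}
Let $B$ satisfy~\eqref{eq:H}. Let $F:B\to C$ and $G:B\to D$ be functors between Rezk types, with $F$ final. Then there is an equivalence of Rezk types
\[ \sum_{H:C\to D}\ \prod_{b:B}\hom_D(HFb,Gb)\ \simeq\ \mathrm{CocartFun}_B(\gl(F),\gl(G)), \]
which sends $(H,\alpha)$ to $\varphi_b(f)\defeq\alpha_b\circ Hf$. Moreover:
\begin{enumerate}
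\item All $\varphi_b$ preserve terminal elements if and only if $\alpha$ is invertible. So these functors form the type $\sum_{H:C\to D}(HF=G)$.
\item All $\varphi_b$ preserve pullbacks if and only if $H$ does.
\end{enumerate}
\end{theorem}

\begin{proof}
A family of maps $\varphi_b:C/Fb\to D/Gb$ consists of the map $h\defeq\partial_0\varphi:C\downarrow F\to D$ and an element of
\[ \prod_{b:B}\ \prod_{f:C/Fb}\hom_D(h(b,f),Gb). \]
By (F3), evaluation at the identities identifies the latter type with $\prod_b\hom_D(h(b,\id_{Fb}),Gb)$.

The cocartesian arrows of $D\downarrow G$ are those inverted by $\partial_0$. So $\varphi$ is cocartesian if and only if $h$ is invariant. By the last statement of Theorem~\ref{thm:main}, $H\mapsto H\partial_0$ identifies $C\to D$ with the type of invariant maps $h$. This gives the equivalence. The functor $\varphi_b(f)=\alpha_b\circ Hf$ has $h=H\partial_0$ and takes the value $\alpha_b$ at the identity, so it corresponds to $(H,\alpha)$. The left-hand side is a comma type of Rezk types, hence Rezk.

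Statement (1) holds because $\varphi_b(\id_{Fb})=\alpha_b$. For (2), we have $\partial_0\varphi_b=H\partial_0$, and slice projections preserve and reflect pullbacks. Furthermore, every square in $C$ merely lifts to some $C/Fb$, since $\partial_0:C\downarrow F\to C$ is surjective.
\end{proof}

\subsection{Pullbacks and internal sums}\label{ssec:dictionary}
A bicartesian family satisfies the \emph{Beck--Chevalley condition} if, in every square over a pullback whose bottom edge is cocartesian and whose left and right edges are cartesian, the top edge is cocartesian~\cite[Definition~4.1]{Wei}.

The reindexing functors of a bicartesian family are right adjoints, so they are lex whenever the fibers are. If in addition $B$ has pullbacks, then $\tot P$ has pullbacks and $\pi$ preserves them~\cite[Proposition~2.32]{Wei}.

\begin{definition}[Generalized Moens families and Moens families]
Let $P$ be a bicartesian family with lex fibers over a Rezk type $B$.
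\begin{enumerate}
\item $P$ is a \emph{generalized Moens family} if it satisfies (E1) and (E2).
\item Suppose that $B$ has pullbacks. Then $P$ is a \emph{Moens family} if it satisfies the Beck--Chevalley condition, cocartesian arrows are stable under pullback, and the diagonal $\delta_g:y\to y\times_wy$ of every cocartesian arrow $g:y\to w$ is cocartesian.
\end{enumerate}
\end{definition}

For lex $B$ these are the notions of~\cite[Definitions~5.14 and~5.2]{Wei}. Indeed, the pullback of a vertical arrow then exists and is vertical. So, given (E2), condition (E1) says that cocartesian arrows are stable under pullback along vertical arrows.

\begin{theorem}[Classification of generalized Moens families and Moens families]\label{thm:dictionary}
Let $B$ be a Rezk type satisfying~\eqref{eq:H}. The equivalence of Theorem~\ref{thm:main} restricts to equivalences between:
\begin{enumerate}
\item generalized Moens families over $B$, and final functors from $B$ to Rezk types with pullbacks;
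\item generalized Moens families satisfying the Beck--Chevalley condition, and those functors in \textup{(1)} that preserve all pullbacks existing in $B$.
\end{enumerate}
If $B$ has pullbacks, the families in \textup{(2)} are exactly the Moens families.
\end{theorem}

\begin{proof}
Let $F:B\to C$ be final.

(1) If $C$ has pullbacks, then its slices are lex and $\gl(F)$ is bicartesian. Conversely, suppose that all $C/Fb$ have pullbacks. Since $\partial_0:C\downarrow F\to C$ is surjective, every cospan in $C$ merely lifts to some $C/Fb$. It has a pullback there, which $\partial_0$ preserves. Having a pullback is a proposition, so $C$ has pullbacks.

(2) Assume that $C$ has pullbacks. Let $\sigma$ be a pullback square in $B$ with first vertex $a'$ and cospan $a\to b\leftarrow b'$. A square over $\sigma$ as in the Beck--Chevalley condition is determined by its vertex $c\to Fa$ over $a$, which is arbitrary. The image of its top edge under $\partial_0$ is the comparison map
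\[ c\times_{Fa}Fa'\longrightarrow c\times_{Fb}Fb'. \]
If $F\sigma$ is a pullback, this map is invertible by pasting of pullbacks. For the vertex $\id_{Fa}$ it is the gap map of $F\sigma$, which gives the converse.

Now let $B$ have pullbacks, and let $F$ be as in (2). Then $\pi$ and $F\pi$ preserve pullbacks, so $\partial_0:C\downarrow F\to C$ does too, by Lemma~\ref{lem:pb-gl}. Isomorphisms are closed under pullbacks and diagonals. Hence so are the cocartesian arrows, which are the arrows inverted by $\partial_0$. Thus $\gl(F)$ is a Moens family.

Conversely, let $P$ be a Moens family. We must verify (E1) and (E2), and we argue as in~\cite[Proposition~5.4]{Wei}. The pullback of a cocartesian arrow and a vertical arrow is a transport square, by stability and because $\pi$ preserves pullbacks. This gives (E1).

Next, let $f:x\to y$ and $g:y\to w$ be arrows with $g$ and $gf$ cocartesian. Then $f$ is the composite
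\[ x\xrightarrow{(\id,f)}x\times_wy\longrightarrow y \]
of a pullback of $\delta_g$ and a pullback of $gf$, so $f$ is cocartesian. Apply this to the gap arrow from a transport square to the pullback of its cospan. That arrow is then cocartesian and vertical, hence invertible. This gives (E2).
\end{proof}

\begin{corollary}[Bases with a terminal element]
Let $z:B$ be terminal. A functor $F:B\to C$ between Rezk types is final if and only if $Fz$ is terminal. Hence, without Axiom~\ref{ax:sub}, weak Moens families over $B$ correspond to functors out of $B$ that preserve the terminal element. If $B$ is lex, parts \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:dictionary} are \cite[Theorem~5.16]{Wei} and \cite[Theorem~5.13]{Wei}, respectively.
\end{corollary}

\begin{proof}
If $Fz$ is terminal, then by (F3) both $\prod_cQ\,c$ and $\prod_bQ(Fb)$ evaluate equivalently to $Q(Fz)$, so $F$ is final. If $F$ is final, it has the form $F_P$ by Theorem~\ref{thm:main}. By Proposition~\ref{prop:quot} we may take $C=P\,z$, and then $F_Pz=\zeta_z$ is terminal. In particular, the codomains in Theorem~\ref{thm:dictionary} are lex, and for lex $B$ the functors in part (2) are the lex functors.
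\end{proof}

\subsection{Failure for \texorpdfstring{$(n,1)$}{(n,1)}-categories}
If $B$ has a terminal element, $C$ is a fiber, so it is as truncated as the fibers are. This fails in general, even if one allows functors that are not final. The following statement is about ordinary $(\infty,1)$-categories. An $(n,1)$-category is one whose mapping spaces are $(n-1)$-truncated.

\begin{proposition}[No truncated analogue]
For every $n\geq1$ there is a generalized Moens fibration over a finite poset $B$ that satisfies the Beck--Chevalley condition and has $(n,1)$-categories as fibers, but is not the gluing of any functor from $B$ to an $(n,1)$-category.
\end{proposition}

\begin{proof}
Let $B$ be the poset of nonempty proper subsets of $\{0,\dots,n+2\}$, so that $|B|\simeq S^{n+1}$. Let $K=K(\mathbb Z/2,n)$, and let $A$ be the category of presheaves of $(n-1)$-truncated spaces on $K$. This is a lex $(n,1)$-category which contains the representable presheaves.

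The group $K$ acts on itself by translation, and hence on $A$. This gives a map $BK\to B\mathrm{Aut}(A)$. The orbit map $K\to A^{\simeq}$ of a representable presheaf is the Yoneda embedding, up to an automorphism of $K$. So $\pi_nK\to\pi_n\mathrm{Aut}(A)$ is injective. The generator of $\pi_{n+1}BK$ therefore gives a map
\[ \chi:|B|\simeq S^{n+1}\longrightarrow B\mathrm{Aut}(A) \]
that is not nullhomotopic.

Let $P$ be the cocartesian fibration classified by $B\to|B|\to B\mathrm{Aut}(A)\to\mathrm{Cat}_\infty$. Its transport functors are equivalences. So it is bicartesian, and its cartesian and cocartesian arrows coincide. This class of arrows then satisfies two-out-of-three, which gives the Beck--Chevalley condition. Cartesian lifting gives (E1). A square with cartesian horizontal edges and vertical sides is a pullback, which gives (E2).

Suppose that $P\simeq\gl(G)$ for a functor $G:B\to D$ into an $(n,1)$-category. For each arrow $u$, composition with $Gu$ is an equivalence of slices over $D$, so $Gu$ is invertible. Hence $G$ factors through a map $|B|\to D^{\simeq}$. That map is nullhomotopic, since $D^\simeq$ is $n$-truncated. So the functor $b\mapsto D/Gb$ is equivalent to a constant one. As restriction along the localization $B\to|B|$ is fully faithful, $\chi$ is nullhomotopic, a contradiction.
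\end{proof}

For $n=1$ this is a Grothendieck bifibration whose fibers are all equivalent to the category of $\mathbb Z/2$-sets. It is an Artin gluing, but only of functors into higher categories.

\end{document}
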